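# The alternating central extension of the $q$-Onsager algebra at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $q$ not a root of unity, Terwilliger factorized a series whose coefficients generate the centre of the alternating central extension $\mathcal A_q$ of the $q$-Onsager algebra $O_q$. We extend the factorization to every $q$ with $q^4\ne1$, over any field, and determine the whole centre at roots of unity, where two further infinite families of generators appear. We also decide when the tensor product factorization of $\mathcal A_q$ survives. Finally, we show that $O_q\to\mathcal A_q$ is not injective at these roots of unity, and we give a minimal generating set of its kernel.

## 1. Introduction

### Notation

Let $\mathbb F$ be a field of any characteristic, and let $q\in\mathbb F^\times$ satisfy $q^4\neq1$. (For $q^4=1$, the root vectors and the series $\mathcal Z^\vee$ below are undefined.) Put
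$$\epsilon=q-q^{-1},\qquad \kappa=q+q^{-1},\qquad \rho=-\epsilon^2\kappa^2,\qquad [a,b]_r=rab-r^{-1}ba .$$

The algebra $O_q$ has generators $W_0,W_1$ and the $q$-Dolan–Grady relations
$$[W_i,[W_i,[W_i,W_j]_q]_{q^{-1}}]=\rho[W_i,W_j],\qquad \{i,j\}=\{0,1\}.$$
Define $b_k$ ($k\in\mathbb Z$) and $\Theta_n$ ($n\ge1$) by $b_{-1}=W_0$, $b_0=W_1$ and
$$\Theta_n=\frac{[b_{-1},b_{n-1}]_q}{\epsilon}+\sum_{i=0}^{n-2}b_ib_{n-2-i},\qquad b_{k+1}-b_{k-1}=\frac{[\Theta_1,b_k]}{\epsilon\kappa}.\tag{1}$$
These are the Baseilhac–Kolb root vectors [BK]: $B_{n\delta+\alpha_1}=b_n$, $B_{n\delta+\alpha_0}=b_{-n-1}$ and $B_{n\delta}=(q^{-2}-1)\Theta_n$. Expanding $b_{-2}$ and $b_1$ shows that the $q$-Dolan–Grady relations are equivalent to
$$[b_{-2},b_{-1}]_q=\epsilon\Theta_1=[b_0,b_1]_q.\tag{2}$$

The algebra $\mathcal A_q$ of [BS], called $\mathcal O_q$ in [T2], has generators $\mathcal W_{-n},\mathcal W_{n+1},\mathcal G_{n+1},\tilde{\mathcal G}_{n+1}$ for $n\geq 0$. Set $\mathcal G_0=\tilde{\mathcal G}_0=-\epsilon\kappa^2$ and
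$$X=\sum_{n\ge0}\mathcal W_{-n}t^{n+1},\quad Y=\sum_{n\ge0}\mathcal W_{n+1}t^{n+1},\quad G=\sum_{n\ge0}\mathcal G_nt^n,\quad H=\sum_{n\ge0}\tilde{\mathcal G}_nt^n.$$
With $\hat X=t^{-1}X-Y$ and $\hat Y=t^{-1}Y-X$, the defining relations are as follows.

* **(D1)** $[\mathcal W_0,Y]=[X,\mathcal W_1]=(H-G)/\kappa$.
* **(D2)** $[\mathcal W_0,G]_q=[H,\mathcal W_0]_q=\rho\hat X$ and $[G,\mathcal W_1]_q=[\mathcal W_1,H]_q=\rho\hat Y$.
* **(D3)** For $U,V\in\{G,X,Y,H\}$, the series $U(s)U(t)$ and $U(s)V(t)+V(s)U(t)$ are symmetric in $s,t$.

Put $S=\kappa/(q^{-1}t+qt^{-1})$ and $T=\kappa/(qt+q^{-1}t^{-1})$. Define $\mathcal Z^\vee(t)=1+\sum_{n\ge1}\mathcal Z^\vee_nt^n$ by
$$\kappa^2\mathcal Z^\vee(t)=t^{-1}X(S)Y(T)+tY(S)X(T)-q^2X(S)X(T)-q^{-2}Y(S)Y(T)-\rho^{-1}G(S)H(T).$$
Finally, put
$$\Theta(t)=1+\sum_{n\ge1}\Theta_nt^n,\qquad g(t)=1+\sum_{n\ge1}g_nt^n=\tilde{\mathcal G}_0^{-1}H\Big(\frac{\kappa}{t+t^{-1}}\Big).$$

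### Previous results

Suppose that $q$ is **not a root of unity**. Terwilliger [T1, Theorems 10.2–10.4] proved the following.

* The assignment $W_i\mapsto\mathcal W_i$ defines an injective homomorphism $\imath:O_q\to\mathcal A_q$.
* The centre of $\mathcal A_q$ is the polynomial algebra in the $\mathcal Z^\vee_n$.
* Multiplication $O_q\otimes Z(\mathcal A_q)\to\mathcal A_q$ is an isomorphism.

The principal result of [T2], Theorem 10.1 there, is the factorization
$$\mathcal Z^\vee(t)=g(q^{-1}t)\,\Theta(t)\,g(qt).\tag{3}$$

Baseilhac and Kolb [BK, Theorem 4.5] showed that the root vectors give a PBW basis of $O_q$ for transcendental $q$. Zhu [Z] extended this to all non-roots of unity and settled the other conjectures of [T2]. Baseilhac and Gainutdinov [BG] generalized the correspondence of [T2] between root vectors and alternating generators, and obtained an FRT presentation of $O_q$.

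All these works exclude roots of unity. Centres at roots of unity have been determined for related algebras, including quantum affine algebras [BeK], the universal Askey–Wilson algebra [H], and $\imath$quantum groups of finite type [QSP]. I know of no such result for $\mathcal A_q$.

### New results

Write $\bar O_q$ for the subalgebra of $\mathcal A_q$ generated by $\mathcal W_0,\mathcal W_1$. We use the same symbols for the root vectors and their images in $\bar O_q$.

**Theorem A.** For every $q$ with $q^4\ne1$, the homomorphism $\imath$ exists, the $\mathcal Z^\vee_n$ are central, and (3) holds. For any total order, the ordered monomials in the $b_k,\Theta_n,g_n$ form a basis of $\mathcal A_q$, and those in the $b_k,\Theta_n$ form a basis of $\bar O_q$.

In Theorems B–D, $q$ is a root of unity, $\ell\ge3$ is the order of $q^2$, and $\ell'$ is the order of $q^4$. Let $C_\ell$ be the Chebyshev polynomial with $C_\ell(z+z^{-1})=z^\ell+z^{-\ell}$. Define $\mathsf N_n,\mathsf M_n\in\mathcal A_q$ by
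$$\prod_{j=0}^{\ell-1}g(q^{2j}t)=1+\sum_{n\ge1}\mathsf N_nt^{\ell n},\qquad \prod_{j=0}^{\ell'-1}\Theta(q^{4j}t)=1+\sum_{n\ge1}\mathsf M_nt^{\ell' n}.$$

**Theorem B (main theorem).** The centres are
$$Z(\mathcal A_q)=\mathbb F\big[\mathcal Z^\vee_n,\ \mathsf N_n,\ C_\ell(b_k)\ :\ n\ge1,\ k\in\mathbb Z\big],$$
$$Z(\bar O_q)=\mathbb F\big[\mathsf M_n,\ C_\ell(b_k)\ :\ n\ge1,\ k\in\mathbb Z\big].$$
In each case the listed generators are algebraically independent, and the algebra is a free module over its centre.

**Theorem C.**

1. Multiplication $\bar O_q\otimes\mathbb F[\mathcal Z_1^\vee,\mathcal Z_2^\vee,\dots]\to\mathcal A_q$ is an isomorphism if and only if $\ell$ is odd and $\operatorname{char}\mathbb F\ne2$.
2. Multiplication $\bar O_q\otimes Z(\mathcal A_q)\to\mathcal A_q$ is never injective. It is surjective if and only if $\ell$ is odd.

**Theorem D.** The ideal $J=\ker\imath$ of $O_q$ is generated by the elements
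$$[\Theta_1,\Theta_{j\ell-1}]\qquad(j\ge1),\tag{4}$$
together with, when $\ell=4$, the elements
$$[b_k,b_{k+1}]_q-\epsilon\Theta_1\qquad(k\in\mathbb Z\setminus\{-2,-1,0\}).\tag{5}$$
This generating set is minimal: it maps to a basis of $J/(\mathfrak mJ+J\mathfrak m)$, where $\mathfrak m$ is the ideal generated by $W_0,W_1$.

Thus the hypothesis on $q$ in the theorems of [T1], and in Zhu's root-vector theorem, is sharp.

**Corollary.** For $q^4\ne1$, each of the following holds if and only if $q$ is not a root of unity:

1. the $\mathcal Z_n^\vee$ generate $Z(\mathcal A_q)$;
2. $\imath$ is injective;
3. the $B_{n\delta}$ commute in $O_q$;
4. the root vectors give a PBW basis of $O_q$ in some order;
5. $\bar O_q$ is finitely presented.

*Proof.* For non-roots of unity, see [T1, Z, T2]. At a root of unity, Theorem B excludes statement 1, and Theorem D excludes statements 2, 3 and 5. Statement 4 implies statement 2 by Theorem A. ∎

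The proofs of Theorems A–D use earlier results on $O_q$ and $\mathcal A_q$ only over $\mathbb Q(q)$ with $q$ an indeterminate. We often use the rule
$$[a,uv]_{rr'}=r'[a,u]_r\,v+r^{-1}u\,[a,v]_{r'}.\tag{6}$$

## 2. Proof of Theorem A

In this section $q$ is an indeterminate, $R=\mathbb Z[q^{\pm1},(q^4-1)^{-1}]$ and $K=\mathbb Q(q)$. Define $\mathcal A_R$ and $\mathcal A_K$ by (D1)–(D3). Every $\mathcal A_q$ is a base change of $\mathcal A_R$. To specialize identities from $\mathcal A_K$, we must exclude torsion in $\mathcal A_R$. This is not a formality: Theorem D shows that such specialization fails for $O_q$.

**Lemma 1.** The map $\mathcal A_R\to\mathcal A_K$ is injective.

*Proof.* Order the four types of generators by $G<X<Y<H$, and order each type by index. The ordered monomials form a basis of $\mathcal A_K$ [T1, Theorem 6.1]. It therefore suffices to show that they span $\mathcal A_R$.

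Abbreviate $U(s)V(t)$ to $UV$. If a series $u$ is symmetric in $s,t$, so is $[\mathcal W_i,u]_r$. Using (6) and (D1)–(D3), we obtain four symmetric series:
$$\begin{aligned}
u_1&=q\hat XG+q^{-1}G\hat X,\\
u_2&=q^{-1}\hat YG+qG\hat Y,\\
u_3&=\kappa^{-1}(q^{-1}HG+qGH)+\rho(t^{-1}XY+s^{-1}YX),\\
u_4&=\kappa^{-1}(s^{-1}HG+t^{-1}GH)+\rho(q\hat X\hat Y+q^{-1}\hat Y\hat X).
\end{aligned}$$
Indeed,
$$[\mathcal W_0,GG]_{q^2}=\rho u_1,\qquad [\mathcal W_1,GG]_{q^{-2}}=-\rho u_2,$$
$$[\mathcal W_1,XG+GX]_{q^{-1}}=GG+2\rho XX-u_3,\qquad [\mathcal W_1,u_1]_{q^{-1}}=\kappa^{-1}(s^{-1}+t^{-1})GG-u_4.$$

Let $u$ be a power series with coefficients in any $R$-module. If both $u$ and $s^{-1}u$ are symmetric, then $(s-t)u=0$, so $u=0$. We apply this in quotient modules of $\mathcal A_R$.

* Work modulo the span of the coefficients of $GX,GY$. Then $XG,YG$ are symmetric by (D3), and $s^{-1}XG,s^{-1}YG$ are symmetric by $u_1,u_2$. Hence $XG\equiv YG\equiv0$.
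* The relations admit an antiautomorphism fixing $X,Y$ and exchanging $G,H$. Hence $HX\equiv HY\equiv0$ modulo the coefficients of $XH,YH$.
* Modulo the coefficients of $XY,GH$, the series $YX,HG$ are symmetric. By $u_3$, so is $s^{-1}YX$. Hence $YX\equiv0$.
* Modulo the coefficients of $XY,GH,XX,YY$, we therefore have $\hat X\hat Y\equiv\hat Y\hat X\equiv0$. Then $u_4$ gives $HG\equiv0$.

So a product of two generators of decreasing types is a combination of shorter words and of two-letter words whose first letter has smaller type. Generators of the same type commute. Induction on length, and then lexicographically on the sequence of types, proves spanning. ∎

Consequently the $q$-Dolan–Grady relations, the centrality of $\mathcal Z_n^\vee$, and (3) hold in $\mathcal A_R$, and hence in every $\mathcal A_q$.

We next put the root-vector relations in a convenient form. Let $D$ be the formal shift $b_k\mapsto b_{k+1}$. Define power series in $t$ by
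$$\omega_x(t)=\frac{1-xt}{1-x^{-1}t},\qquad \phi(t,x)=\frac{\omega_x(qt)}{\omega_x(q^{-1}t)},\qquad \psi(t,x)=\frac{\omega_x(q^{-2}t)}{\omega_x(q^2t)}.$$
Note that
$$\frac{x\partial_x\omega_x(t)}{\omega_x(t)}=-\sum_{m\ge1}(x^m+x^{-m})t^m.\tag{7}$$
For a symmetric Laurent polynomial $p(x,y)$, let $P(p)$ be the image of $\epsilon^{-1}(qy-q^{-1}x)p$ under the linear map $x^iy^j\mapsto b_ib_j$. Define scalars $\alpha_n(p)$ and an element $\theta(p)$ by
$$(x-x^{-1})p(x,x^{-1})=\sum_{n\ge1}\alpha_n(p)(x^n-x^{-n}),\qquad \theta(p)=\sum_{n\ge1}\alpha_n(p)\Theta_n.$$

**Lemma 2.** The following hold in $\mathcal A_R$, and hence in every $\mathcal A_q$.

* **(R1)** All the $g_m$ and $\Theta_n$ commute with one another.
* **(R2)** $g(t)b_k=(\phi(t,D)b_k)\,g(t)$ and $\Theta(t)b_k=(\psi(t,D)b_k)\,\Theta(t)$.
* **(R3)** $P(p)=\theta(p)$ for every symmetric $p$.

*Proof.* By Lemma 1 we may work over $K$. Relation (R1) follows from (D3), [BK, Proposition 5.12] and [T2, Corollary 10.7].

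For $p=x^jy^k+x^ky^j$, (R3) is the Lu–Wang relation ([LW]; see [T2, Proposition 5.5]):
$$[b_j,b_{k+1}]_q+[b_k,b_{j+1}]_q=\epsilon(\Theta_{k-j+1}-\Theta_{k-j-1}+\Theta_{j-k+1}-\Theta_{j-k-1}).$$
Here $\Theta_0=1$ and $\Theta_n=0$ for $n<0$. These $p$ span the symmetric Laurent polynomials over $K$.

Put $B^+(t)=\sum_{n\ge0}b_nt^n$ and $B^-(t)=\sum_{n\ge0}b_{-n-1}t^n$. By [T2, Proposition 9.10],
$$[g(t),b_{-1}]_q=\frac{\epsilon}{t^2-1}\Big((q^2t^2-1)B^-(qt)-t(q^{-1}t^2-q)B^+(q^{-1}t)\Big)g(t),$$
$$[b_0,g(t)]_q=\frac{\epsilon}{t^2-1}\Big((q^{-2}t^2-1)B^+(q^{-1}t)-t(qt^2-q^{-1})B^-(qt)\Big)g(t).$$
Expanding $\phi(t,x)$ in partial fractions in $x$ shows that the factors preceding $g(t)$ are $(q\phi(t,D)-q^{-1})b_{-1}$ and $(q-q^{-1}\phi(t,D))b_0$. This is the first relation of (R2) for $k=-1,0$. Applying $\operatorname{ad}\Theta_1$ and using (1) gives it for all $k$.

The second relation of (R2) follows from (3), the centrality of $\mathcal Z^\vee(t)$, and the identity $\phi(qt,x)\phi(q^{-1}t,x)\psi(t,x)=1$. ∎

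For $m>k$, apply (R3) to the sum of the distinct monomials among $x^ky^{m-1}$ and $x^{m-1}y^k$. By induction on $m-k$, (R3) is equivalent to rules
$$b_mb_k=q^2b_kb_m+\sum_{\substack{k<i\le j<m\\ i+j=k+m}}\lambda_{ij}\,b_ib_j+\sum_{n\ge1}\lambda_n\Theta_n\qquad(m>k),\tag{8}$$
where the coefficients lie in $R$ and depend on $m,k$.

Give words additive weights in the lexicographically ordered set $\mathbb N^3$:
$$\operatorname{wt}(b_k)=(1,0,k^2),\qquad \operatorname{wt}(\Theta_n)=\operatorname{wt}(g_n)=(0,n,0).\tag{9}$$
By (R1), (R2) and (8), any two letters commute up to a unit factor and words of smaller weight. The letters generate $\mathcal A_R$, because (D1) and (D2) express every generator recursively in terms of $\mathcal W_0,\mathcal W_1$ and the $g_n$. Hence the ordered monomials span, for any order. Changing the order is a triangular operation with units on the diagonal, so it suffices to prove independence for one order.

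Write $b^a=\prod_kb_k^{a_k}$, with indices increasing from left to right. By [BK] and [T1], the products of the $b^a$ with monomials in the $\Theta_n,\mathcal Z_n^\vee$ form a basis of $\mathcal A_K$. By (3),
$$\mathcal Z^\vee_n=\Theta_n+(q^n+q^{-n})g_n+(\text{products of generators of smaller index}).\tag{10}$$
Over $K$ we may therefore replace the $\mathcal Z^\vee_n$ by the $g_n$. This proves independence over $R$, and base change gives the basis of $\mathcal A_q$. Straightening a word in the $b_k,\Theta_n$ never introduces a $g_n$, which gives the basis of $\bar O_q$. Theorem A is proved. ∎

The proof also shows that (R1)–(R3) are defining relations for $\mathcal A_q$, and that those not involving $g$ are defining relations for $\bar O_q$. Since $\theta(xyp)=\theta(p)$, there is a **shift automorphism** of $\mathcal A_q$ that sends $b_k\mapsto b_{k+1}$ and fixes all $g_n,\Theta_n$.

## 3. Proof of Theorem B

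From now on $q\in\mathbb F$, and $q^2$ has finite order $\ell\geq3$. By Theorem A and (10),
$$\mathcal A_q=\bigoplus_a b^a\mathcal H,\qquad \bar O_q=\bigoplus_ab^a\mathcal H_0,\tag{11}$$
where $\mathcal H=\mathbb F[g_n,\Theta_n]=\mathbb F[g_n,\mathcal Z_n^\vee]$ and $\mathcal H_0=\mathbb F[\Theta_n]$ are polynomial algebras.

The use of Chebyshev polynomials in the next lemma follows the Askey–Wilson case [H].

**Lemma 3.** Every $C_\ell(b_k)$ is central in $\mathcal A_q$.

*Proof.* By the shift automorphism, it suffices to treat $b_{-1}=\mathcal W_0$. Let $L$ and $L'$ be left and right multiplication by $\mathcal W_0$, and put
$$\Pi=(L-L')\big(L^2-(q^2+q^{-2})LL'+L'^2-\rho\big).$$
The $q$-Dolan–Grady relation says $\Pi\mathcal W_1=0$.

Put $\alpha=qL-q^{-1}L'$ and $\beta=qL'-q^{-1}L$, so that $\Pi=-(L-L')(\alpha\beta+\rho)$. The defining relations give $\alpha G=\beta H=\rho\hat X$ and $(L-L')\hat X=(G-H)/\kappa$. Therefore
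$$\alpha(L-L')\beta H=\frac\rho\kappa\,\alpha(G-H)=\frac\rho\kappa(\beta-\alpha)H=-\rho(L-L')H,$$
that is, $\Pi H=0$.

Now treat $L,L'$ as commuting variables and substitute $L'=z+z^{-1}$. As a monic cubic in $L$, $\Pi$ has the three distinct roots $q^{2j}z+q^{-2j}z^{-1}$, $j=0,\pm1$. Each is a root of $C_\ell(L)-C_\ell(L')$, so $\Pi$ divides this polynomial. Thus $C_\ell(\mathcal W_0)$ commutes with $\mathcal W_0$, $\mathcal W_1$ and the coefficients of $H$, which generate $\mathcal A_q$. ∎

**Lemma 4.** Let $r\in\mathbb F^\times$, with $r^2$ of finite order $d$. Let $\mathcal C$ be a commutative $\mathbb F$-algebra, and let $u(t)=1+\sum_{n\ge1} u_nt^n$ have indeterminate coefficients. A polynomial $h\in\mathcal C[u_1,u_2,\dots]$ is invariant under the substitution
$$u(t)\mapsto u(t)\,\omega_x(rt)/\omega_x(r^{-1}t)\qquad(x\text{ an indeterminate})$$
if and only if it is a polynomial over $\mathcal C$ in the coefficients of $\nu(u)=\prod_{j=0}^{d-1}u(r^{2j}t)$.

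*Proof.* For every series $w$ with constant term $1$, the product $\nu\big(w(rt)/w(r^{-1}t)\big)$ telescopes to $1$. This proves the "if" direction.

For the converse, invariance is an $\mathbb F$-linear condition, so we may assume that $\mathcal C=\mathbb F$ is algebraically closed. Suppose $h$ involves only $u_1,\dots,u_n$. View it as a function on the algebraic group $\Gamma$ of series with constant term $1$, taken modulo $t^{n+1}$.

Let $\Gamma'$ be the set of $w\in\Gamma$ such that $h$ is invariant under multiplication by $w(rt)/w(r^{-1}t)$. It is a closed subgroup containing every $\omega_x$, $x\in\mathbb F^\times$.

Consider the map $(x_1,\dots,x_n)\mapsto\prod_i\omega_{x_i}$. By (7), its differential, translated to the identity and evaluated on the vectors $x_i\partial_{x_i}$, has matrix $-(x_i^m+x_i^{-m})_{1\le i,m\le n}$. The functions $x^m+x^{-m}$, $1\le m\le n$, are linearly independent in every characteristic, so this matrix is invertible at some point. The map is therefore dominant, and $\Gamma'=\Gamma$.

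Taking $w=1+at^m$ changes $u_m$ by $a(r^m-r^{-m})$ and leaves the earlier coefficients unchanged. We can thus remove successively all coefficients $u_m$ with $d\nmid m$. This replaces $u$ by a series $u'$ in $t^d$ with $h(u')=h(u)$ and $(u')^d=\nu(u')=\nu(u)$ in $\Gamma$.

The order $d$ of a root of unity is invertible in $\mathbb F$. Hence the coefficients of $u'$ are universal polynomials in those of $\nu(u)$, and so is $h(u)$. ∎

Define a homomorphism $\Phi:\mathcal H\to\mathcal H[x^{\pm1}]$ by $g(t)\mapsto\phi(t,x)g(t)$ and $\Theta(t)\mapsto\psi(t,x)\Theta(t)$. It fixes the $\mathcal Z_n^\vee$, and it becomes the identity at $x=1$. By (R2),
$$hb_m=\sum_jb_{m+j}h^{(j)},\qquad\text{where }\ \Phi(h)=\sum_jh^{(j)}x^j.\tag{12}$$
So every $\Phi$-invariant element of $\mathcal H$ is central. Lemma 4, applied with $r=q$ and with $r=q^{-2}$, gives
$$\mathcal H^\Phi=\mathbb F[\mathcal Z_n^\vee,\mathsf N_n],\qquad \mathcal H_0^\Phi=\mathbb F[\mathsf M_n].\tag{13}$$
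Thus all the elements listed in Theorem B are central.

We now show that they generate the centres. The spaces $\mathcal F_n=\bigoplus_{|a|\le n}b^a\mathcal H$, where $|a|=\sum a_k$, form an algebra filtration. Let $z\in\mathcal F_n\setminus\mathcal F_{n-1}$ commute with $\mathcal W_0$ and $\mathcal W_1$, and hence with every $b_m$. Write
$$z\equiv\sum_{|a|=n}b^ah_a\pmod{\mathcal F_{n-1}}.$$

*Step 1: each $h_a$ is $\Phi$-invariant.* For $m\gg0$, (12) gives
$$zb_m\equiv\sum_{a,j}b^ab_{m+j}h_a^{(j)}\pmod{\mathcal F_n},$$
and the monomials $b^ab_{m+j}$ that occur are ordered and distinct. By (8), the expansion of $b_mz$ modulo $\mathcal F_n$ involves no index above $m$. Hence $h_a^{(j)}=0$ for $j>0$.

Modulo $\mathcal F_{n-1}$, the length-$n$ monomials with decreasing indices form another basis of the $\mathbb F$-span of the $b^a$ with $|a|=n$. The coefficients of $z$ in this basis therefore span the same $\mathbb F$-subspace of $\mathcal H$ as the $h_a$. Repeating the argument with decreasing monomials and $m\ll0$ gives $h_a^{(j)}=0$ for $j<0$.

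Thus $\Phi(h_a)$ is independent of $x$. Setting $x=1$ gives $\Phi(h_a)=h_a$.

*Step 2: the leading exponent is divisible by $\ell$.* Order exponent vectors by comparing them at the largest index where they differ. This order is compatible with addition, and the quadratic correction terms in (8) have smaller exponent vectors than $b_kb_m$.

Let $a$ be maximal with $h_a\neq0$, and let $a'$ be obtained from $a$ by adding $1$ to $a_m$. The coefficients $h_a$ are central by Step 1. Comparing the coefficients of $b^{a'}$ in $zb_m=b_mz$ gives
$$q^{2\sum_{i>m}a_i}=q^{2\sum_{i<m}a_i}\qquad(m\in\mathbb Z).$$
The equations for $m$ and $m+1$ imply $a_m+a_{m+1}\equiv0\pmod\ell$. Since $a$ has finite support, $\ell$ divides every $a_m$.

*Step 3: induction.* The central element $\prod_kC_\ell(b_k)^{a_k/\ell}h_a$ is congruent to $b^ah_a$ modulo $\mathcal F_{n-1}$. Subtract it from $z$, and use induction on $n$ and on the number of nonzero $h_a$. This shows that $z$ lies in the algebra generated by $\mathcal H^\Phi$ and the $C_\ell(b_k)$.

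If $z\in\bar O_q$, then at every stage $h_a\in\mathcal H_0^\Phi$ and the subtracted element lies in $\bar O_q$. By (13), both centres are as stated.

Finally,
$$\mathsf N_n=\ell g_{\ell n}+\cdots,\qquad \mathsf M_n=\ell'\Theta_{\ell'n}+\cdots,\tag{14}$$
where the omitted terms are products of generators of smaller index. Hence $\mathcal H$ is the polynomial algebra in the $\mathcal Z_n^\vee$, the $\mathsf N_n$, and the $g_m$ with $\ell\nmid m$. Likewise $\mathcal H_0$ is the polynomial algebra in the $\mathsf M_n$ and the $\Theta_m$ with $\ell'\nmid m$.

In (11) we may also replace the powers of each $b_k$ by the basis $b_k^iC_\ell(b_k)^j$ ($0\le i<\ell$, $j\ge0$) of $\mathbb F[b_k]$. This proves algebraic independence and freeness. Explicitly, a basis over the centre consists of the $b^a$ with all $a_k<\ell$, multiplied by monomials in the $g_m$ with $\ell\nmid m$ (for $\mathcal A_q$) or in the $\Theta_m$ with $\ell'\nmid m$ (for $\bar O_q$). ∎

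## 4. Proof of Theorem C

By (11), the map in part 1 is a direct sum of copies of the multiplication map $\mathcal H_0\otimes\mathbb F[\mathcal Z_n^\vee]\to\mathcal H$. By (10), this is an isomorphism if $q^n+q^{-n}\ne0$ for all $n\ge1$. If $q^n+q^{-n}=0$, then $g_n$ does not occur in the linear part of any element of the image, so the map is not surjective. Such an $n$ exists exactly when $-1$ is a power of $q^2$, that is, when $\ell$ is even or $\operatorname{char}\mathbb F=2$.

The map in part 2 is not injective, because the nonscalar element $C_\ell(\mathcal W_0)$ lies in both tensor factors. By Theorem B, its image is $\bigoplus_ab^a\,\mathbb F[\Theta_n,\mathcal Z_n^\vee,\mathsf N_n]$.

If $\ell$ is odd, then $q^n+q^{-n}\neq0$ whenever $\ell\nmid n$. So (10) and (14) recover all the $g_n$ recursively. If $\ell$ is even, then $q^{\ell/2}+q^{-\ell/2}=0$. In that case $g_{\ell/2}$ does not occur in the linear part of any $\Theta_n$, $\mathcal Z_n^\vee$ or $\mathsf N_n$, so it is not in the image. ∎

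## 5. Proof of Theorem D: generation

Let $J'$ be the ideal generated by (4), together with (5) if $\ell=4$. Lemma 2 gives $J'\subseteq J$. By Theorem A, it suffices to show that the ordered root-vector monomials span $O_q/J'$. We use an induction in the spirit of Damiani [D], keeping track of every scalar that is inverted.

Let $U$ be the associated graded algebra of $O_q/J'$ for the filtration by word length in $W_0,W_1$. For $k\ge0$, let $e_k$ and $f_k$ be the classes of $b_k$ and $b_{-k-1}$ in degree $2k+1$. Let $\vartheta_n$ be the class of $\Theta_n$ in degree $2n$. Put $\vartheta_0=1$ and $h=\vartheta_1/(\epsilon\kappa)$. By (1) and (2),
$$e_{k+1}=[h,e_k],\quad f_{k+1}=[f_k,h],\quad \epsilon\vartheta_n=[f_0,e_{n-1}]_q,\quad [e_0,e_1]_q=[f_1,f_0]_q=0.$$

For a symmetric polynomial $p$, let $P_e(p)$ and $P_f(p)$ be the images of $(qy-q^{-1}x)p$ under $x^iy^j\mapsto e_ie_j$ and $x^iy^j\mapsto f_jf_i$, respectively. We prove the following relations simultaneously, by induction on their degree in $U$.

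* **(U1)** $[\vartheta_m,e_k]=[\vartheta_{m-1},e_{k+1}]_{q^2}$ and $[f_k,\vartheta_m]=[f_{k+1},\vartheta_{m-1}]_{q^2}$ for $m\ge1$.
* **(U2)** $P_e(p)=P_f(p)=0$ for homogeneous symmetric $p$.
* **(U3)** $[f_i,e_j]_q=\epsilon\vartheta_{i+j+1}$ and $[\vartheta_m,\vartheta_n]=0$.

Put $\vartheta(t)=\sum_n\vartheta_nt^n$ and $\chi(t,x)=(1-q^{-2}tx)/(1-q^2tx)$. In this section, let $D$ raise the index of $e_k$ or $f_k$. Degree by degree, (U1) is equivalent to
$$\vartheta(t)e_k=(\chi(t,D)e_k)\vartheta(t),\qquad \vartheta(t)f_k=(\chi(t,D)^{-1}f_k)\vartheta(t).\tag{15}$$
For (U1) and (U2) we treat only $e$. The argument for $f$ is obtained by reversing all products and exchanging $e$ and $f$.

*The step for (U1).* The case $m=1$ is the recursion for $e_k$. For $k\ge1$, apply $\operatorname{ad}h$ to the relation for $k-1$, and use (U3) in lower degree. For $k=0$ and $m\ge2$, (6) and (U3) give
$$0=[f_{m-2},[e_0,e_1]_q]_{q^2}=\epsilon\big([\vartheta_{m-1},e_1]_{q^2}-[\vartheta_m,e_0]\big).$$

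*The step for (U2).* The case $p=1$ is known. Since $[h,P_e(p')]=P_e((x+y)p')$, the relation holds for the multiples of $x+y$ in the given degree. It remains to treat $p=(xy)^k$ with $k\ge1$. If $\ell=4$, this case is imposed by (5).

Otherwise, move $\vartheta_2$ to the right in $\vartheta_2P_e((xy)^{k-1})=0$, using (15). By induction, the only remaining term is $P_e(\chi_2\,(xy)^{k-1})$, where
$$\chi_2=(q^2-q^{-2})\big(q^2(x+y)^2-(q^2+q^{-2})xy\big)$$
is the coefficient of $t^2$ in $\chi(t,x)\chi(t,y)$. Since $\ell\neq4$, we have $q^2+q^{-2}\neq0$. Hence $P_e((xy)^k)=0$.

*The step for (U3).* Consider degree $2N$. The case $N=1$ is the definition of $\vartheta_1$, so let $N\ge2$. Define a linear map $Q$ by $Q(x^iy^j)=[f_i,e_j]_q/\epsilon$, and put $\Delta=[h,\vartheta_{N-1}]$.

For $i+j=N-2$, applying $\operatorname{ad}h$ to $Q(x^iy^j)=\vartheta_{N-1}$ gives
$$Q(x^iy^{j+1})-Q(x^{i+1}y^j)=\Delta.$$
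Hence, for any homogeneous polynomial $p$ of degree $N-1$,
$$Q(p)=p(1,1)\,Q(x^{N-1})+(\partial_yp)(1,1)\,\Delta.\tag{16}$$

Write $\chi(t,y)/\chi(t,x)=\sum_j\eta_j(x,y)t^j$. For $j\ge1$, the polynomial $\eta_j$ is homogeneous of degree $j$, with $\eta_j(1,1)=0$ and $(\partial_y\eta_j)(1,1)=q^{2j}-q^{-2j}$. Let $m,n\geq1$ with $m+n=N$. By (15),
$$\vartheta_m\vartheta_n=\vartheta_mQ(y^{n-1})=\sum_{j=0}^mQ(\eta_jy^{n-1})\vartheta_{m-j}.$$
The terms with $0<j<m$ vanish by induction, so (16) yields
$$[\vartheta_m,\vartheta_n]=(q^{2m}-q^{-2m})\Delta.\tag{17}$$

If $N$ is even, taking $m=n$ gives $(q^N-q^{-N})\Delta=0$. If $N$ is odd, adding the two cases with $|m-n|=1$ gives $\kappa(q^N-q^{-N})\Delta=0$. Thus $\Delta=0$ when $\ell\nmid N$. When $\ell\mid N$, the relation $\Delta=0$ is imposed by (4). Now (16) and (17) give (U3), which completes the induction.

Give $e_k,f_k,\vartheta_n$ the weights (9) of the corresponding root vectors. By (U1)–(U3), any two of them commute up to a unit factor and words of smaller weight, as in Section 2. Their ordered monomials therefore span $U$. So the ordered root-vector monomials span $O_q/J'$, and $J'=J$. ∎

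## 6. Proof of Theorem D: minimality

We detect each generator in an extension of $\bar O_q$ by a one-dimensional ideal. Put $\Psi=\psi(t,x)\psi(t,y)$, and note that $\Psi=1$ when $y=x^{-1}$.

**Lemma 5.** Let $(\gamma_{mn})_{m,n\ge1}$ be an alternating matrix over $\mathbb F$. Let $\mu$ be a linear form on symmetric Laurent polynomials such that, for all $p$,
$$\mu((\Psi-1)p)=\sum_{m,n\ge1}\gamma_{mn}\alpha_n(p)\,t^m.\tag{18}$$
Let $E$ be the algebra with generators $b_k,\Theta_n,c$ and the following relations:

* **(E1)** $ca=ac=0$ for every generator $a$;
* **(E2)** $[\Theta_m,\Theta_n]=\gamma_{mn}c$;
* **(E3)** $\Theta(t)b_k=(\psi(t,D)b_k)\Theta(t)$;
* **(E4)** $r(p):=P(p)-\theta(p)-\mu(p)c=0$ for every symmetric $p$.

Then $E/\mathbb Fc=\bar O_q$, and $c\ne0$ in $E$.

*Proof.* The first assertion follows from the presentation of $\bar O_q$ in Section 2. For the second we use Bergman's diamond lemma [B].

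Use the weights (9), with $\operatorname{wt}(c)=(0,1,0)$. Break ties lexicographically, with
$$c<\dots<b_k<b_{k+1}<\dots<\Theta_1<\Theta_2<\cdots.$$
There are finitely many words of each weight, so this is a well-order compatible with concatenation.

The relations become rules that rewrite $ca$, $ac$, $\Theta_m\Theta_n$ ($m>n$), $\Theta_nb_k$, and, as in (8), $b_mb_k$ ($m>k$). No rule has a constant term. The irreducible words are $c$ and the ordered root-vector monomials. The latter are independent in $\bar O_q$, so two complete reductions of a word can differ only in the coefficient of $c$.

Overlaps containing $c$ reduce to zero. An overlap of type $\Theta\Theta\Theta$ never produces the one-letter word $c$. Neither do overlaps of type $\Theta\Theta b$ or $bbb$, since the rules preserve the parity of the number of letters $b$. So all these overlaps are resolvable.

It remains to treat $w=\Theta_nb_mb_k$ with $m>k$. Let $r(p)=0$ be the rule for $b_mb_k$. Relation (E3) reduces $\Theta(t)P(p)$ to $P(\Psi p)\Theta(t)$, and we have $\theta(\Psi p)=\theta(p)$. Hence (E1) and (E3) reduce
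$$\Theta(t)r(p)-r(\Psi p)\Theta(t)\qquad\text{to}\qquad \mu((\Psi-1)p)\,c-[\Theta(t),\theta(p)].$$
By (E2) and (18), this reduces to zero.

Take the coefficient of $t^n$ in this computation. Apart from the reduction of $\Theta_nb_m$ inside $w$, every reduction is applied to a word smaller than $w$. The coefficient of $t^n$ in $r(\Psi p)\Theta(t)$ is also a combination of multiples of rules whose leading words are smaller than $w$. So the overlap is resolvable relative to the order, in the sense of [B, Theorem 1.2]. The irreducible words therefore form a basis of $E$. ∎

In $E$ we have $[b_j,b_{j+1}]_q=\epsilon\Theta_1+\epsilon\mu((xy)^j)c$. Suppose that $\mu((xy)^j)=0$ for $j=-2,-1,0$. Then (2) and the recursion for $b_k$ in (1) hold in $E$. So there is a homomorphism $\pi:O_q\to E$ lifting $\imath$, with
$$\pi(b_k)=b_k,\qquad \pi(\Theta_1)=\Theta_1,\qquad \pi(\Theta_n)\in\Theta_n+\mathbb Fc.$$
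It maps $J$ into $\mathbb Fc$, and by (E1) it kills $\mathfrak mJ+J\mathfrak m$. Moreover,
$$\pi([\Theta_1,\Theta_{n-1}])=\gamma_{1,n-1}\,c,\qquad \pi([b_j,b_{j+1}]_q-\epsilon\Theta_1)=\epsilon\mu((xy)^j)\,c.\tag{19}$$

*The generators (4).* Fix a positive multiple $N$ of $\ell$, and write $[x^N]$ for the coefficient of $x^N$. Put
$$\mu(p)=[x^N]\Big((x-x^{-1})\,(x\partial_xp)(x,x^{-1})\Big),$$
$$\begin{aligned}\gamma_{mn}&=(q^{2m}-q^{-2m})\,[x^N]\big((x^m+x^{-m})(x^n-x^{-n})\big)\\&=(q^{2m}-q^{-2m})(\delta_{m+n,N}+\delta_{n-m,N}-\delta_{m-n,N}).\end{aligned}$$
The matrix $\gamma$ is alternating because $q^{2N}=1$. By (7),
$$x\partial_x\big((\Psi-1)p\big)\Big|_{y=x^{-1}}=p(x,x^{-1})\sum_{m\ge1}(q^{2m}-q^{-2m})(x^m+x^{-m})t^m,$$
which gives (18). Since $N\ge3$, we have $\mu((xy)^j)=0$ for all $j$. Since $\ell\ge3$, we have $\gamma_{1,n-1}=(q^2-q^{-2})\delta_{n,N}$ whenever $\ell\mid n$. By (19), $\pi$ is nonzero on $[\Theta_1,\Theta_{N-1}]$ and zero on all the other listed generators.

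*The generators (5).* Let $\ell=4$, so that $q^{-2}=-q^2$. Then $\psi(t,-x)=\psi(t,x)^{-1}$, so $\Psi=1$ also when $y=-x$. For $k\notin\{-2,-1,0\}$, take $\gamma=0$ and $\mu(p)=[x^{2k}]\,p(x,-x)$. Then (18) holds, and $\mu((xy)^j)=(-1)^k\delta_{jk}$. By (19), $\pi$ is nonzero on the generator (5) with index $k$ and zero on all the others.

The listed generators are therefore linearly independent in $J/(\mathfrak mJ+J\mathfrak m)$. They span it by Section 5, since $O_q=\mathbb F+\mathfrak m$. This completes the proof of Theorem D. ∎
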